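\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Spin modes of a trapped quantum ferrofluid beyond the linear, Gaussian and non-dipolar approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the magnon frequencies of a trapped spinor condensate to second order in the magnetic field gradient that excites them. The result holds for any spin and assumes neither local ferromagnetism nor a frozen density. In the hydrodynamic limit, the shift for a Gaussian cloud is six times the published estimate. An oblique gradient adds a term proportional to the atomic spin, so that driven modes are not universal. Free standing modes, in contrast, remain universal at any amplitude. We also bound the lowest Thomas-Fermi frequency for every harmonic trap, and locate the dipolar instability of this mode in a spherical cloud to within 3\%.
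\end{abstract}

\maketitle

The frequencies of collective modes are a precise test of the equations used to describe a trapped quantum gas \cite{stringari}. When the atoms carry a spin, a polarized Bose-Einstein condensate (BEC) supports magnons in addition to phonons \cite{ho,ohmi}. Their dispersion relation has been measured in rubidium \cite{marti}, where dipolar forces produce a small shift \cite{saito}. At long wavelengths they obey a Landau-Lifshitz equation in which the spin is advected by the superflow \cite{lamacraft,kudo}. Nonlinear shifts of spin waves have been studied in uniform gases \cite{lamacraft,uniform}.

Lepoutre \textit{et al.} \cite{source} observed the lowest magnon of a trapped chromium BEC by tilting the spins in a field gradient. They derived the frequency $\hbar/M\sigma^2$ for a Gaussian cloud of width $\sigma$. They concluded that the mode is universal, meaning that it depends neither on the atomic spin $S$ nor on spin-dependent contact interactions. Their model takes the gas to be locally polarized, with a frozen density and no superflow. The dependence on the gradient was estimated from a free mode of small amplitude, and dipolar interactions were treated for a uniform gas. Here, we lift these restrictions and determine how far universality extends.

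Our main result is the second-order frequency shift that follows from the full spinor Gross-Pitaevskii (GP) equation, Eqs.~(\ref{shift}) and (\ref{K}). It contains three non-universal terms, one of which survives in the hydrodynamic limit. We evaluate it for Gaussian and Thomas-Fermi (TF) clouds. We then construct exact standing modes of arbitrary amplitude, and finally include dipolar interactions in the trap. Derivations are given in the Supplemental material.

We set $\hbar=M=1$ and use the frame rotating at the Larmor frequency. The GP energy of $N$ atoms is
\begin{align}
E=\int d^3r\Big[&\tfrac12|\nabla\psi|^2+V|\psi|^2+h\,\psi^\dagger\hat S_1\psi\nonumber\\
&+\tfrac12\sum_F g_F|{\cal P}_F\,\psi\otimes\psi|^2\Big].
\label{GP}
\end{align}
Here $V$ is the harmonic trap, ${\cal P}_F$ projects a pair on total spin $F$, and $h=\vec b\cdot\vec r$ is the Zeeman energy of the gradient. The field points along the spin axis $\vec e_1$. At $t=0$ all spins point along $\vec e_3$, and the density $n(\vec r)$ is that of the scalar ground state with coupling $g=g_{2S}>0$. A local depolarization costs an energy $\Delta n$, where
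\begin{equation}
\Delta=\frac{2S}{4S-1}\,(g_{2S-2}-g_{2S})
\label{gap}
\end{equation}
may have either sign. It is negative for chromium.

We describe the local spin direction $\vec s$ by a complex field $u$, with $s_1+is_2=u\sqrt{1-|u|^2/4}$ and $s_3=1-|u|^2/2$. To first order in $b$, and for any interactions \cite{ho,ohmi},
\begin{equation}
i\dot u=Lu+h,\qquad L=-\frac{1}{2n}\nabla\cdot n\nabla .
\label{linear}
\end{equation}
Write $\av{f}=\int nf\,d^3r/N$, and let $P_k$ be the real eigenfunctions of $L$, with frequencies $\omega_k$ and $\av{P_k^2}=1$. In each degenerate level we choose them so that at most one overlaps $h$. The solutions that are odd in $\vec r$ are
\begin{equation}
u=\sum_k a_kP_k\,e^{-i\omega_kt}-U,
\label{u}
\end{equation}
where $U=L^{-1}h=\sum_k\alpha_kP_k$ is the static response. The initial condition selects $a_k=\alpha_k=\av{hP_k}/\omega_k$.

At the next order the magnons drive a superflow, compress the cloud and depolarize it. The sources of these three effects are
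\begin{align*}
\vec J&=\im(u^*\nabla u)=\Pi\vec J+\nabla\lambda,\\
W&=\tfrac12\im(u^*\dot u)+\tfrac14|\nabla u|^2+h\re u-\tfrac12\dot\lambda,\\
T&=\nabla u\cdot\nabla u ,
\end{align*}
where $\Pi$ is the orthogonal projector on fields with $\nabla\cdot(n\vec v)=0$. We denote by $W_\Omega$ and $T_\Omega$ the coefficients of $e^{-i\Omega t}$, and time averages by a bar. Away from resonances, the frequency of mode $j$ is shifted at order $b^2$ by
\begin{equation}
\delta\omega_j=2\,\frac{\partial (K_0+K_v+K_n+K_\Delta)}{\partial a_j^2}\bigg|_{a=\alpha},
\label{shift}
\end{equation}
where the following terms are evaluated on Eq.~(\ref{u}):
\begin{align}
K_0&=\overline{\av{\tfrac1{16}\re(u^{*2}T)-\tfrac18h|u|^2\re u}},\nonumber\\
K_v&=\tfrac S8\,\overline{\av{|\Pi\vec J|^2}},\nonumber\\
K_n&=-S\sum_\Omega\av{W_\Omega^*(L+2gn-\Omega^2L^{-1})^{-1}W_\Omega},\nonumber\\
K_\Delta&=-\frac{2S-1}{16}\sum_\Omega\av{T_\Omega^*(L+\Delta n-\Omega)^{-1}T_\Omega}.
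\label{K}
\end{align}
The operator in $K_n$ is restricted to functions of zero mean. Only $K_0$ is universal, and only two scattering lengths enter, however large the spin. For $\Delta<0$, $K_\Delta$ has poles at which two magnons convert resonantly into a depolarizing excitation.

A local-density estimate shows that, away from poles, $K_n$ and $K_\Delta$ have relative sizes $S\omega_j/gn$ and $(2S-1)\omega_j/|\Delta|n$. Dropping them defines the ferrofluid limit \cite{lamacraft,kudo},
\begin{equation}
(\partial_t+\vec v\cdot\nabla)\vec s=-\vec s\times(L\vec s+h\vec e_1),\quad \vec v=\tfrac S2\Pi\vec J .
\label{hydro}
\end{equation}
The model of Ref.~\cite{source} is Eq.~(\ref{hydro}) without the Mermin-Ho flow $\vec v$ \cite{merminho}. In this limit Eq.~(\ref{shift}) becomes
\begin{align}
\delta\omega_j={}&\tfrac16\omega_j\alpha_j^2\av{P_j^4}+\tfrac12\av{hUP_j^2}
+\tfrac18\sum_Q\av{\nabla P_j^2\cdot\nabla Q^2}\nonumber\\
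&+\tfrac S8\sum_Q\av{|\Pi(P_j\nabla Q-Q\nabla P_j)|^2},
\label{ferro}
\end{align}
where $Q$ runs over $U$ and over all $\alpha_kP_k$ with $k\ne j$. The last term vanishes only if every $\nabla Q$ is parallel to $\nabla P_j$ throughout the cloud. This is the criterion for the shift to be universal.

For the Gaussian density $n\propto\exp(-\sum_ix_i^2/\sigma_i^2)$, with $\beta_i=b_i\sigma_i^3$, Eq.~(\ref{ferro}) gives
\begin{equation}
\delta\omega_x=\frac{3\beta_x^2}{2\sigma_x^2}
+\sum_{i=y,z}\beta_i^2\Big(\frac1{4\sigma_i^2}+\frac{S}{\sigma_x^2+\sigma_i^2}\Big).
\label{gauss}
\end{equation}
The estimate of Ref.~\cite{source} is $\beta_x^2/4\sigma_x^2$, which is the first term of Eq.~(\ref{ferro}). It is correct for a free mode. However, the gradient stays on during the oscillation and tilts the equilibrium texture, which multiplies the shift by six. Moreover, a gradient that is not along a trap axis excites two modes, whose beating drives a circulating flow. This produces the term in $S$.

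We next replace the Gaussian by the TF profile $n\propto1-\sum_ix_i^2/R_i^2$, for which the linear spin-wave equation was discussed in Ref.~\cite{bulk}. For every harmonic trap, the lowest nonzero frequency satisfies
\begin{equation}
3.244\le \omega_1R_{\max}^2\le 198/59\simeq3.356 .
\label{window}
\end{equation}
For a sphere, the first modes of angular momentum $\ell=1,2,0,3$ have $\omega R^2=3.244$, $7.87$, $11.96$ and $13.79$. The Gaussian ansatz gives $3.23$, $6.46$, $6.46$ and $9.69$, and is thus accurate only for the lowest one. In a nearly spherical cloud, whose $\ell=1$ splittings are small but exceed the shift, Eq.~(\ref{ferro}) yields
\begin{equation}
\delta\omega_z\simeq\big[0.091\,b_z^2+(0.003+0.049\,S)\,b_\perp^2\big]R^4 .
\label{TFshift}
\end{equation}
The first coefficient is 3.8 times that of Ref.~\cite{source}. For $S=3$, the spin-dependent coefficient is the largest one.

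Free standing modes behave differently. Set $h=0$, and let $\omega_x$ be the lowest frequency among modes odd in $x$. For every $\omega>\omega_x$, Eq.~(\ref{hydro}) has the exact solution
\begin{equation}
\begin{gathered}
s_1+is_2=e^{-i\omega t}\sin\theta,\quad s_3=\cos\theta,\\
L\theta=\omega\sin\theta ,
\end{gathered}
\label{standing}
\end{equation}
with $\theta(\vec r)$ odd in $x$. This is a trapped counterpart of the precessing solutions known in uniform ferromagnets \cite{kosevich}. It has $\vec v=0$, so it is the same for all spins. As $\omega$ increases, its magnetization $\av{s_3}$ takes every value between $1$ and $-1$ once. We prove that it is nonlinearly stable against perturbations of the same symmetry, for all $S$ and all amplitudes. We also prove that small standing modes exist as exact periodic solutions of the full GP equation, for either sign of $\Delta$, except at isolated resonances.

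Finally, we add the Larmor-averaged dipolar interaction \cite{secular}, with the field along the trap axis $z$. Its kernel $V_{dd}$ has Fourier transform $\frac{4\pi}3c_{dd}(3\hat k_z^2-1)$, and we set $\Gamma=\frac{4\pi}3Sc_{dd}n(0)$. The TF profile stays parabolic \cite{odell}, and $R_i$ now denote its actual radii. Let ${\cal V}P=S\,V_{dd}*(nP)$ and $\Phi={\cal V}1$. With $u=p+iq$, the linearized GP equation is $\dot p=Bq$, $\dot q=-Ap$, where
\begin{equation}
A=L+{\cal V}+\tfrac12\Phi,\qquad B=L-\tfrac12{\cal V}+\tfrac12\Phi .
\label{AB}
\end{equation}
For a uniform gas this reduces to the dispersion relation of Ref.~\cite{source}, whose analogue for films is known \cite{lamacraft}. In a trap, as long as $A$ and $B$ are positive on functions odd in $x_i$, the lowest such mode obeys
\begin{equation}
\omega_i^2\le\Big[\frac{7}{2R_i^2}+\Gamma\big(D_i+D-\tfrac23\big)\Big]
\Big[\frac7{2R_i^2}-\Gamma(D_i-D)\Big].
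\label{ellipsoid}
\end{equation}
Here $D$ and $D_i$ are the averages of $\hat k_z^2$ and $3\hat Q_i^2\hat k_z^2$ over the directions $\hat Q$ of $(R_xk_x,R_yk_y,R_zk_z)$. The number $D$ is the usual demagnetizing factor.

For a sphere, $D=1/3$ and the term linear in $\Gamma$ cancels in Eq.~(\ref{ellipsoid}). The exact first-order shifts are indeed small: $0.015\,\Gamma$ for the mode along the field and $-0.008\,\Gamma$ for the transverse modes. This helps to explain why a non-dipolar theory can work for chromium. The cancellation does not extend to higher orders. The mode along the field softens, and becomes dynamically unstable at
\begin{equation}
11.5<\Gamma_cR^2<11.8 .
\label{threshold}
\end{equation}

These effects are sizeable in the conditions of Ref.~\cite{source}, where $R\approx4.1\,\mu$m. At a gradient of 5.5 MHz/m along the mode axis, Eq.~(\ref{TFshift}) predicts a shift of 11\% instead of 3\%. The parameters of Ref.~\cite{protection} give $(2S-1)\omega_1/|\Delta|n(0)\approx1/4$, so that $K_\Delta$ should also be kept in a precise comparison. For a chromium sphere of this radius, Eq.~(\ref{threshold}) corresponds to $N\approx2.4\times10^4$, comparable to the experimental atom number. We have not refitted the data, which would require including losses and the trap anisotropy.

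In summary, universality is exact for linear modes without dipolar forces, and for standing ferrofluid modes of any amplitude. It fails at second order for gradient-driven modes, by an amount that could be measured by rotating the gradient. All results are at the mean-field level, and we have treated nonlinear and dipolar effects separately. Equation (\ref{shift}) is an order-by-order expansion, for which we give no remainder estimate.

\section{Supplemental material}

\subsection{Second-order frequency shift}

Let ${\cal R}(u)$ be the rotation that takes $\vec e_3$ to $\vec s$ about an axis normal to $\vec e_3$. We write
\[
\psi={\cal R}(u)\,e^{i\vartheta}\sqrt n\,\big[(1+\xi)|S\rangle+\chi|S-2\rangle+\dots\big],
\]
with $\xi$ and $\vartheta$ real, and with the spin quantized along $\vec e_3$. This is only a change of variables, in which $u$ replaces the component $S-1$. A spin rotation by $\pi$ about $\vec e_3$ reverses $b$. Hence $u$ is odd in $b$, while $\xi$, $\vartheta$ and $\chi$ are even, and of order $b^2$. The remaining components are at least of third order and do not enter the quartic Lagrangian. Inversion symmetry keeps $u$ odd in $\vec r$, so the zero mode of $L$ is not excited.

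We use
\begin{align*}
\langle S|{\cal R}^\dagger\partial{\cal R}|S\rangle&=\tfrac{iS}{2}\im(u^*\partial u),\\
{\cal R}^\dagger\nabla{\cal R}&=\tfrac12(\nabla u\,\hat S_--\nabla u^*\hat S_+)+O(u^2).
\end{align*}
The operators ${\cal R}^\dagger\partial{\cal R}$ and ${\cal R}^\dagger\hat S_1{\cal R}$ are linear in the spin matrices, and cannot connect $|S\rangle$ to $|S-2\rangle$. Only the square of ${\cal R}^\dagger\nabla{\cal R}$ does so, through $\langle S-2|\hat S_-^2|S\rangle=2\sqrt{S(2S-1)}$. The interaction does not depend on ${\cal R}$. The symmetric pair state of $|S\rangle$ and $|S-2\rangle$ has weight $2S/(4S-1)$ in $F=2S-2$ and the rest in $F=2S$, which gives Eq.~(\ref{gap}). To fourth order, the Lagrangian per atom is therefore
\begin{align}
{\cal L}={}&-S\av{\tfrac12\im(u^*\dot u)+\tfrac14|\nabla\vec s|^2+hs_1}\nonumber\\
&-\av{\tfrac12(\nabla\vartheta+\tfrac S2\vec J)^2+\xi(L+2gn)\xi}\nonumber\\
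&-2\av{\xi(\dot\vartheta+\tfrac S2\dot\lambda+SW)}\nonumber\\
&+\av{\chi^*(i\partial_t-L-\Delta n)\chi}\nonumber\\
&+\tfrac12\sqrt{S(2S-1)}\,\re\av{\chi^*T}.
\label{lag}
\end{align}
Number conservation imposes $\av\xi=0$ at this order.

In the first line, $|\nabla\vec s|^2\simeq|\nabla u|^2+\frac14\re(u^{*2}T)$ and $s_1\simeq(1-|u|^2/8)\re u$. Its quadratic part gives Eq.~(\ref{linear}), and its averaged quartic part is $-SK_0$. With $\vartheta'=\vartheta+S\lambda/2$, the flow energy splits into $\av{\vartheta'L\vartheta'}+\frac{S^2}8\av{|\Pi\vec J|^2}$, whose second term gives $SK_v$. The equations of motion of the remaining fields are
\begin{gather*}
\dot\xi=L\vartheta',\qquad \dot\vartheta'+(L+2gn)\xi=-SW,\\
(L+\Delta n-i\partial_t)\chi=\tfrac14\sqrt{S(2S-1)}\,T .
\end{gather*}
Solving them at each frequency and substituting into Eq.~(\ref{lag}) contributes $-S(K_n+K_\Delta)$.

We now use the averaged Lagrangian method \cite{whitham}. We insert Eq.~(\ref{u}) with unknown frequencies $\Omega_k$ and obtain, up to a constant,
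\[
\overline{\cal L}/S=\tfrac12\sum_k(\Omega_k-\omega_k)a_k^2-K_0-K_v-K_n-K_\Delta .
\]
Varying $a_j^2$ gives Eq.~(\ref{shift}). We have assumed that the inverses in Eq.~(\ref{K}) exist. We have also assumed that no nontrivial relation $\omega_k+\omega_l=\omega_m+\omega_p$ holds between coupled modes, where $U$ counts as a mode of frequency zero. The sudden start also launches free oscillations of $\xi$ and $\chi$. These have amplitude $O(b^2)$ and are off resonance, so they average out at this order.

To obtain Eq.~(\ref{ferro}), label $-U$ as mode $0$, so that $a_0P_0=-U$. The time averages are
\begin{align*}
K_0={}&\tfrac1{16}\sum_ka_k^4\av{P_k^2|\nabla P_k|^2}
+\tfrac14\sum_{k\ne0}a_k^2\av{hUP_k^2}\\
&+\tfrac1{16}\sum_{k<l}a_k^2a_l^2\av{\nabla P_k^2\cdot\nabla P_l^2}+\text{const},\\
K_v={}&\tfrac S{16}\sum_{k<l}a_k^2a_l^2\av{|\Pi(P_k\nabla P_l-P_l\nabla P_k)|^2}.
\end{align*}
For $k\neq0$, integration by parts gives $\av{P_k^2|\nabla P_k|^2}=\frac23\omega_k\av{P_k^4}$, and Eq.~(\ref{ferro}) follows. The projection in its last term vanishes exactly when the curl $2\nabla P_j\times\nabla Q$ does.

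For a Gaussian, $P_x=\sqrt2x/\sigma_x$ and $U=\sum_ib_i\sigma_i^2x_i$. The component $b_x$ contributes $\frac14$, $\frac34$ and $\frac12$ times $\beta_x^2/\sigma_x^2$ to the first three terms of Eq.~(\ref{ferro}). The component $b_y$ contributes $\beta_y^2/4\sigma_y^2$ to the second term. It enters the last term twice, through $U$ and through $P_y$, with
\[
\Pi(-y,x,0)=\frac{2\,(-\sigma_x^2y,\ \sigma_y^2x,\ 0)}{\sigma_x^2+\sigma_y^2}.
\]
This field has mean square $2\sigma_x^2\sigma_y^2/(\sigma_x^2+\sigma_y^2)$, which completes Eq.~(\ref{gauss}).

The ideal gas provides an independent check. For unit trap frequency, $h=bx$ and $u=(ae^{-it}-b)x$, we have $K_v=0$. The $a$-dependent parts of the other terms are
\begin{align*}
32K_0&=a^4+10a^2b^2,\qquad K_n=-2SK_0,\\
32K_\Delta&=(2S-1)(a^4+8a^2b^2).
\end{align*}
Since $\av{x^2}=1/2$, they give $\delta\omega=-(2S-1)b^2/4$. In the exact solution, each Zeeman component is a displaced oscillator, and the energy is shifted by $-b^2\hat S_1^2/2$. The difference of its expectation values in $|S-1\rangle$ and $|S\rangle$ is precisely $-(2S-1)b^2/4$. The agreement requires the coefficient 10, which is the origin of the factor six.

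\subsection{Thomas-Fermi spectrum and coefficients}

Take a sphere with $R=1$, and $P=r^\ell Y_{\ell m}\sum_jc_jr^{2j}$. The equation $LP=\omega P$ becomes
\[
e_jc_{j+1}=(d_j-2\omega)c_j+2\omega c_{j-1},
\]
where $e_j=(2j+2)(2j+2\ell+3)$ and $d_j=2j(2j+2\ell+3)+2\ell$. A generic solution diverges logarithmically at $r=1$ and has infinite energy. We therefore need the minimal solution, whose ratios $\gamma_j=c_j/c_{j-1}$ are given by a convergent continued fraction \cite{gautschi}:
\[
\gamma_j=\frac{-2\omega}{d_j-2\omega-e_j\gamma_{j+1}},\qquad e_0\gamma_1=2\ell-2\omega .
\]
Eight levels give the roots quoted in the text, which are ordered by counting nodes. The first two $\ell=1$ roots are $\kappa=3.2443$ and $20.6$.

For an ellipsoid, set $X_i=x_i/R_i$. The form $\frac12\sum_iR_i^{-2}\av{(\partial P/\partial X_i)^2}$ is at least $R_{\max}^{-2}$ times that of the unit sphere. This proves the lower bound in Eq.~(\ref{window}). The trial function $3X-X^3$ along the longest axis has Rayleigh quotient $198/(59R_{\max}^2)$, which proves the upper bound.

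All remaining constants follow from $\av{r^{2p}}=15/[(2p+3)(2p+5)]$ and from the lowest mode of the sphere, $P={\cal N}zf$. Here ${\cal N}^2=11.481$ and
\begin{align*}
f={}&1-0.44886r^2+0.07926r^4-0.00768r^6\\
&+0.00047r^8-0.00002r^{10}+\dots
\end{align*}
We find $\rho_1\equiv\av{r^2P^2}=0.5126$, $\rho_2\equiv\av{r^4P^2}=0.3083$, $\av{P^4}=2.056$ and $\alpha^2=0.013435\,b_z^2$. Direct substitution shows that the static response is the polynomial $U=h(3-r^2)/8$.

The first term of Eq.~(\ref{ferro}) is $0.0149\,b_z^2$. The second term and the $Q=U$ part of the third add up to
\begin{align*}
&\av{P^2(hU-\tfrac14|\nabla U|^2)}=\tfrac1{40}(3\rho_1-\rho_2)(3b_z^2+b_\perp^2)\\
&\qquad-\tfrac1{1280}(45-66\rho_1+29\rho_2)\,b_z^2\\
&\qquad-\tfrac1{1280}(45-42\rho_1+13\rho_2)\,b_\perp^2 ,
\end{align*}
that is, $0.0765\,b_z^2+0.0093\,b_\perp^2$. The transverse mode $P'={\cal N}yf$ has $\av{\nabla P^2\cdot\nabla P'^2}=-3.79$, and adds $-0.0064\,b_\perp^2$.

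For $Q=y\,w(r)$, the field $P\nabla Q-Q\nabla P$ is the sum of a radial part and of ${\cal N}fw\,(z\hat y-y\hat z)$. The latter is unchanged by $\Pi$ and has mean square $\frac23{\cal N}^2\av{r^2f^2w^2}$. This equals $0.195\,b_\perp^2$ for $U$ and $0.196\,b_\perp^2$ for $P'$, so the last term of Eq.~(\ref{ferro}) is $0.049\,Sb_\perp^2$.

The radial parts have mean square below $2.3\times10^{-4}b^2$. Subtracting the lowest modes from $\av{U^2}$ and $\av{hU}$ shows that the higher ones have $\sum\alpha_k^2\simeq3\times10^{-6}b^2$ and $\sum\omega_k\alpha_k^2\simeq6.4\times10^{-5}b^2$. Since $P^2<4.5$ and $|\nabla P|^2<11.5$, the terms omitted from Eq.~(\ref{TFshift}) total less than $3\times10^{-4}Sb^2$.

\subsection{Standing modes of arbitrary amplitude}

For $h=0$, Eq.~(\ref{hydro}) conserves the energy and the magnetization \cite{lamacraft}, and hence
\[
G=\av{\tfrac14|\nabla\vec s|^2+v^2/2S-\omega(1-s_3)}.
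\]
It also preserves the class of textures with $s_{1,2}$ odd in $x$, $s_3$ even in $x$, and $\vec s=\vec e_3$ on the plane $x=0$. Let $\theta=\arccos s_3$ on the half cloud $x>0$. Then
\[
G\ge{\cal G}[\theta]=\av{\tfrac14|\nabla\theta|^2-\omega(1-\cos\theta)}.
\]
When $0<\theta<\pi$, equality holds exactly if the azimuth of $\vec s$ is uniform on the half cloud, in which case $\vec v=0$.

We minimize ${\cal G}$ with $\theta=0$ at $x=0$. Replacing $\theta$ by $\arccos\cos\theta$ leaves ${\cal G}$ unchanged, so we may take $0\le\theta\le\pi$. A minimizer exists by lower semicontinuity, and it solves $L\theta=\omega\sin\theta$. It is unique because ${\cal G}$ is strictly convex in $\theta^2$, as in Ref.~\cite{brezis}. Indeed, the gradient term is convex in $\theta^2$, and the derivative $-\sin\theta/2\theta$ of $\cos\theta$ with respect to $\theta^2$ is increasing.

For $\omega\le\omega_x$ the minimizer is zero, since $1-\cos\theta\le\theta^2/2$. For $\omega>\omega_x$, a small multiple of the linear mode has ${\cal G}<0$. The minimizer is then nonzero, and $0<\theta<\pi$ by the maximum principle. We extend it as an odd function. For the texture (\ref{standing}), the part of $L\vec s$ tangent to the sphere is $(L\theta)\,\partial_\theta\vec s$, so Eq.~(\ref{hydro}) is satisfied.

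Uniqueness and compactness make $\av{\cos\theta}$ continuous in $\omega$. Comparing the minimizers at two frequencies shows that it decreases strictly for $\omega>\omega_x$. Trial functions equal to $\pi$ outside a thin layer show that it tends to $-1$ as $\omega\to\infty$.

Stability follows by the variational argument of Ref.~\cite{cazenave}. Consider a sequence of symmetric textures along which $G$ tends to its minimum. A subsequence converges almost everywhere, and its gradients converge weakly. The limit is a minimizer, and so is the texture (\ref{standing}) up to a phase. Convergence of $G$ then forces $\av{v^2}\to0$ and strong convergence of the gradients. Since $G$ is conserved, a symmetric solution that starts close to the mode in the energy norm stays close to its orbit for as long as it remains smooth.

For the full GP equation, we seek components $\psi_{S-j}=\phi_je^{-i(\mu+j\omega)t}$ at fixed $N$, with $\phi_j$ real and of parity $(-1)^j$ in $x$. Rotational invariance makes this a stationary problem for $(\phi,\mu)$, smooth in the energy space. The polarized state solves it for every $\omega$, and the linearization about that state is block diagonal.

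The block $j=0$ is $L+2gn>0$ with the number constraint, and is invertible. The block $j=1$ is $L-\omega$, which has a one-dimensional kernel at $\omega=\omega_x$. The blocks $j\ge2$ are $L+\Delta_jn-j\omega$, where the $\Delta_j$ are constants and $\Delta_2=\Delta$. Their spectra are discrete and strictly increasing in $\Delta_j$, so they are invertible at $\omega_x$ except for isolated values of $\Delta_j$.

The Crandall-Rabinowitz theorem \cite{crandall} provides a smooth branch of nontrivial solutions when the linearization has index zero and a one-dimensional kernel, and its $\omega$-derivative maps the kernel out of the range. Here that derivative acts as $-1$ on the kernel, which is orthogonal to the range. The branch therefore exists, whatever the signs of the $\Delta_j$.

\subsection{Dipolar shift and threshold}

In terms of the spin density $\vec m$, the averaged dipolar energy is \cite{secular}
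\[
\tfrac12\iint V_{dd}\,\big[m_1m_1'-\tfrac12(m_2m_2'+m_3m_3')\big].
\]
The polarized state remains stationary, and $u$ decouples from the other fluctuations at quadratic order. Inserting $\vec m\simeq Sn(p,q,1-|u|^2/2)$ gives the energy $\frac{SN}2\av{pAp+qBq}$, and hence Eq.~(\ref{AB}). If $A,B>0$ in a symmetry sector, its lowest squared frequency is the minimum of $\av{PAP}/\av{PB^{-1}P}$. By the Cauchy-Schwarz inequality, this is at most $\av{PAP}\av{PBP}$ for any normalized $P$.

Take $P=X_if(|\vec X|)$, normalized, and let $\rho=\av{|\vec X|^2P^2}$. Only the harmonics of degree 0 and 2 of the multiplier $3\hat k_z^2-1$ contribute. They are $3D-1$ and $\frac{15}2\sum_l(D_l-D)\hat Q_l^2$. Acting on $1-|\vec X|^2$, the second gives $-3\sum_l(D_l-D)X_l^2$ inside the cloud. Therefore
\begin{align*}
\av{P{\cal V}P}&=\Gamma(3D_i-1)(1-\rho),\\
\av{\Phi P^2}&=\Gamma\big[(3D-1)(1-\rho)-\tfrac65\rho(D_i-D)\big].
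\end{align*}
A constant $f$ has $\rho=5/9$ and $\av{PLP}=7/2R_i^2$, which proves Eq.~(\ref{ellipsoid}). The first-order shift is $\frac14\av{P{\cal V}P}+\frac12\av{\Phi P^2}$, evaluated on the true mode. For a sphere, $D_z=3/5$ and $D_x=D_y=1/5$. The shift is then $\frac15(1-\frac95\rho_1)\Gamma$ along the field, and $-\frac12$ times this value across it.

To prove Eq.~(\ref{threshold}), we set $R=1$ and consider axisymmetric functions that are odd in $z$. This is the sector excited by a gradient along the field. The multiplier lies in $[-1,2]$, and $\Phi=-\frac25\Gamma(3z^2-r^2)$. It follows that $A,B\ge L-\Gamma$.

Let $P={\cal N}zf$ be the true mode. The $\ell=1$ parts of $(A-\kappa)P$ and $(B-\kappa)P$ are $\Gamma(\frac45-\frac{24}{25}r^2)P$ and $\Gamma(\frac6{25}r^2-\frac25)P$. Thus
\[
\av{PAP}=\kappa+0.3079\,\Gamma,\qquad\av{PBP}=\kappa-0.2770\,\Gamma .
\]
Since $\rho_2-\rho_1^2=0.0455$, their components orthogonal to $P$ have squared norms $\Gamma^2\epsilon_1$, with $\epsilon_1^A<0.042$ and $\epsilon_1^B<0.0027$.

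The only other parts have $\ell=3$, and are of the form $\Gamma{\cal N}r^3P_3(z/r)\,w(r)$, where $P_3$ is the Legendre polynomial. The term $\Phi/2$ contributes $-\frac6{25}f$ to $w$. If $(1-r^2)f=\sum_jf_jr^{2j}$, solving Poisson's equation term by term shows that ${\cal V}$ contributes $\frac65\sum_j\frac{2j}{2j+5}f_jr^{2j-2}$. Hence
\begin{align*}
w_A&=-0.737+0.389r^2-0.076r^4+0.008r^6+\dots,\\
w_B&=0.008-0.033r^2+0.009r^4-0.001r^6+\dots
\end{align*}
The squared norms are $\Gamma^2\epsilon_3$ with $\epsilon_3={\cal N}^2\av{r^6w^2}/7$, so that $\epsilon_3^A<0.065$ and $\epsilon_3^B<10^{-4}$.

Orthogonally to $P$, we have $L>20.5$ for $\ell=1$ and $L>13.7$ for $\ell\ge3$. Completing the square shows that $C=A$ or $B$ is positive whenever $\Gamma<13.7$ and
\[
\av{PCP}>\Gamma^2\Big(\frac{\epsilon_1^C}{20.5-\Gamma}+\frac{\epsilon_3^C}{13.7-\Gamma}\Big).
\]
This holds for $A$ at $\Gamma=11.8$, where it reads $6.8>5.5$, and for $B$ at $\Gamma=11.5$, where it reads $0.058>0.046$. Both operators are affine in $\Gamma$, so they are also positive at all smaller values, and the frequencies are then real. On the other hand, $\av{PBP}<0$ at $\Gamma=11.72$. The operator $B$ thus loses positivity at some $\Gamma_c$ in the interval (\ref{threshold}), while $A$ is still positive. Just beyond $\Gamma_c$, the problem $Bq=\omega^2A^{-1}q$ has a negative eigenvalue $\omega^2$, and the mode grows exponentially.

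\end{document}
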